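\documentclass[aps,pre,onecolumn,floatfix]{revtex4}

\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\bA}{\pmb{\cal A}}
\newcommand{\bl}{\pmb{\lambda}}
\newcommand{\bt}{\pmb{\theta}}

\begin{document}

\title{Finite-time fluctuation theorem for networks of diffusion-influenced surface reactions:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The counting statistics of a linear network of reversible surface reactions, fed by diffusion from a reservoir, is obtained at every time in a bounded domain of arbitrary shape. The finite-time fluctuation theorem known for ${\rm A}\rightleftharpoons{\rm B}$ was conjectured to extend to such networks. On a uniform catalyst, the theorem is proved to hold for the coupled reaction currents if and only if the reservoir is complex balanced or the network is a star that can be lumped into a single reaction. Otherwise, it fails at every sufficiently long time, whatever the choice of affinities. For the net productions of three or more species, exactly one family of networks obeys the theorem at all reservoir concentrations, and its time-dependent chemical potentials are given explicitly.
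\end{abstract}

\maketitle

\section{Introduction}

A catalytic surface exchanging molecules with a reservoir by diffusion is one of the simplest open systems that can sustain a nonequilibrium steady state. The numbers of reactive events on the surface are random, and microreversibility constrains their joint distribution through the fluctuation theorem for currents \cite{K98,LS99,AG04,AG07}. To leading order at long times, the logarithmic ratio of the probabilities of opposite fluctuations is linear in the currents, the coefficients being the thermodynamic affinities. This relation becomes exact at finite times if the system is prepared in a special initial ensemble \cite{BEI14,PE14}, but that ensemble is in general not the steady state.

Certain linear reactions are exceptional. In their steady state, the relation is exact at every time, provided that the affinity is allowed to depend on time. This was found by Andrieux and Gaspard for homogeneous systems \cite{AG08}. Gaspard and Kapral proved it for the diffusion-influenced surface reaction ${\rm A}\rightleftharpoons{\rm B}$ in any geometry \cite{GK18}, and their result was applied to spherical and Janus particles in Ref.~\cite{GGHK18}. They conjectured that it extends to networks of surface reactions with rates linear in the concentrations, where several currents are coupled \cite{GK18}. The closest result for coupled currents is due to Gu and Gaspard \cite{GG20}, who studied a single compartment connected with linear rates to three reservoirs. Their exact finite-time relation involves three random variables, although the system carries only two currents.

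The present paper settles the conjecture by determining when the currents themselves obey a finite-time fluctuation theorem. The network may have any number of species and reactions, including driven cycles, and the diffusion coefficients may all be different. Linearity turns out to be insufficient: the conjecture already fails for ${\rm A}\rightleftharpoons{\rm B}\rightleftharpoons{\rm C}$. We find all the steady states in which the theorem does hold for the reaction currents. We also prove a multivariate finite-time theorem for the production of the species in a family of networks of arbitrary size, and show that this family cannot be enlarged. The method rests on an algebraic property of the finite-time rates. Each of them is built from a term linear in time and a series of decaying exponentials, and products of such functions factorize in only one way.

Section~\ref{Sec-thm} defines the process, states the results, and illustrates them in a planar geometry. The proofs are given in Sec.~\ref{Sec-proof}, and open questions are discussed in Sec.~\ref{conclusion}.

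\section{The main results}
\label{Sec-thm}

\subsection{Linear networks of diffusion-influenced surface reactions}

The domain $V$ is bounded and connected. Its boundary is Lipschitz and consists of catalytic, inert, and reservoir parts, $\partial V=S_{\rm cat}\cup S_{\rm inert}\cup S_{\rm res}$, the first and last having positive area. The species ${\rm X}_1,\dots,{\rm X}_M$ have diffusion coefficients $D_i>0$ and reservoir concentrations $\bar c_i>0$. On $S_{\rm cat}$, they undergo the reactions
\be
\rho:\quad {\rm X}_a\to{\rm X}_b \qquad (a\neq b;\ \rho=\pm1,\dots,\pm R),
\ee
where $-\rho$ is the reverse of $\rho$. Throughout, $a$ and $b$ denote the reactant and the product of the reaction under consideration. The graph with the species as vertices and the $R$ reversible reactions as edges is connected, and two species joined by an edge are called adjacent. Several reactions may join the same species, in which case they form a cycle.

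Each rate constant $\kappa_\rho$ is a bounded non-negative function on $S_{\rm cat}$, positive on a set of positive area, and $\kappa_\rho$ is a constant positive multiple of $\kappa_{-\rho}$. Different reactions may thus occur on different patches. The catalyst is called {\it uniform} if all the $\kappa_\rho$ are constant, as in Ref.~\cite{GK18}. We write $\kappa_{ij}$ for the sum of the rate constants of the reactions ${\rm X}_i\to{\rm X}_j$. Wegscheider's condition, that the product of the ratios $\kappa_\rho/\kappa_{-\rho}$ be unity around every cycle, is not assumed.

The mean concentrations obey
\be
\partial_t c_i=D_i\nabla^2c_i\, ,\qquad -D_i(\partial_\bot c_i)_{\rm cat}=\sigma_i[c]\, ,\qquad (\partial_\bot c_i)_{\rm inert}=0\, ,\qquad (c_i)_{\rm res}=\bar c_i\, ,
\label{macro}
\ee
where $\partial_\bot$ is the derivative along the inward normal and
\be
\sigma_b[c]=\sum_{\rho:\,a\to b}\left(\kappa_\rho c_a-\kappa_{-\rho}c_b\right)
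\label{sigma}
\ee
is the net production rate of ${\rm X}_b$ per unit area. The stationary solution is denoted $c^{\rm st}_i({\bf r})$, and the thermodynamic affinities are
\be
{\cal A}_{\infty,\rho}=\ln\frac{\kappa_\rho\bar c_a}{\kappa_{-\rho}\bar c_b}\, .
\ee
The reservoir is {\it complex balanced} \cite{HJ72} if $\sigma_i[\bar c]=0$ on $S_{\rm cat}$ for every $i$, which is equivalent to $c^{\rm st}=\bar c$. Under Wegscheider's condition, this means chemical equilibrium. As in Ref.~\cite{GK18}, the stochastic process is defined as the continuum limit of a Markov jump process for the numbers of molecules in small cells (Subsec.~\ref{Sec-discrete}).

We shall use the function $\phi_\ell$ and the effective area $\Sigma_\ell$ introduced in that reference, defined for any length $\ell>0$ by
\be
\nabla^2\phi_\ell=0\, ,\quad \ell\,(\partial_\bot\phi_\ell)_{\rm cat}=(\phi_\ell-1)_{\rm cat}\, ,\quad (\partial_\bot\phi_\ell)_{\rm inert}=0\, ,\quad (\phi_\ell)_{\rm res}=0\, ,\quad \Sigma_\ell=\int_{\rm cat}dS\,(1-\phi_\ell)\, .
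\label{phi}
\ee
The function $\phi_\ell$ is the probability that a Brownian particle is captured by a partially absorbing catalyst before reaching the reservoir. In $V$ and on $S_{\rm cat}$, it is positive and strictly decreasing in $\ell$, so that $\Sigma_\ell$ is strictly increasing.

\subsection{The cumulant generating function}

Let ${\bf n}=(n_1,\dots,n_R)$ be the net numbers of reactive events during $[0,t]$ in the steady state, and $P({\bf n},t)$ their distribution. Every molecule contributes its own vector ${\bf m}$ to ${\bf n}$. For ${\bf m}\neq0$, let $t\,W_t({\bf m})$ be the mean number of molecules contributing ${\bf m}$. The cumulant generating function is then
\be
Q_t(\bl)\equiv-\frac1t\ln\left\langle{\rm e}^{-\bl\cdot{\bf n}}\right\rangle=\sum_{{\bf m}\neq0}W_t({\bf m})\left(1-{\rm e}^{-\bl\cdot{\bf m}}\right) .
\label{Q}
\ee
The {\it initial species} of a molecule is its species at time zero, or at its entrance if it enters later. Its {\it final species} is its species at time $t$, or at its exit if it leaves earlier. For $i\neq j$, we write ${\bf m}:i\to j$ if the net effect of ${\bf m}$ is to convert ${\rm X}_i$ into ${\rm X}_j$. The finite-time conversion rates are given by
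\be
W_{ij}(t)\equiv\sum_{{\bf m}:\,i\to j}W_t({\bf m})=\frac1t\int_0^tdt'\int_{\rm cat}dS\ \sigma_j\big[c^{(i)}(t')\big]\, ,
\label{Wij}
\ee
where $c^{(i)}$ solves Eqs.~(\ref{macro}) with the initial values $\delta_{ki}\,c_i^{\rm st}$ and the reservoir values $\delta_{ki}\,\bar c_i$ for the species $k$.

Two finite-time symmetries follow at once for every network. First, divide the species into two groups and count the net number of events leading from the first group to the second. A molecule contributes $0$ or $\pm1$, so that this single current has the distribution found in Ref.~\cite{GK18}. It obeys the finite-time fluctuation theorem with the affinity $\ln(\sum W_{ij}/\sum W_{ji})$, where $i$ runs over the first group and $j$ over the second. Second, the net numbers of molecules converted from ${\rm X}_i$ to ${\rm X}_j$ obey a joint relation with the $M(M-1)/2$ affinities $\ln(W_{ij}/W_{ji})$. This is the counterpart of the relation of Ref.~\cite{GG20}, but these numbers can only be measured by following individual molecules.

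\subsection{The finite-time fluctuation theorem for the reaction currents}

We say that the finite-time fluctuation theorem holds at time $t$ if there is a vector $\bA_t$ such that
\be
\boxed{\frac{P({\bf n},t)}{P(-{\bf n},t)}=\exp\left(\bA_t\cdot{\bf n}\right)}
\label{FT}
\ee
for all ${\bf n}$. A network is a {\it star} if, after relabeling, it consists of one reaction ${\rm X}_1\rightleftharpoons{\rm X}_j$ for each $j=2,\dots,M$.

\medskip
\noindent{\bf Theorem 1.} {\it On a uniform catalyst, Eq.~(\ref{FT}) holds at every time in the following two cases.

{\rm (i)} The reservoir is complex balanced. Then $\bA_t=\bA_\infty$.

{\rm (ii)} The network is a star, and $D_j$, $\kappa_{j1}$, and $\kappa_{1j}/\bar c_j$ are independent of $j\geq2$. Then every reaction ${\rm X}_1\to{\rm X}_j$ has the finite-time affinity of Ref.~\cite{GK18} for ${\rm A}\rightleftharpoons{\rm B}$, with ${\rm A}={\rm X}_1$, $D_{\rm B}=D_j$, $\kappa_+=\sum_j\kappa_{1j}$, $\kappa_-=\kappa_{j1}$, and $\bar c_{\rm B}=\sum_{j\geq2}\bar c_j$.

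In all other cases, and for every $t_0>0$, Eq.~(\ref{FT}) holds at no more than finitely many times $t\geq t_0$.

On a nonuniform catalyst, the same alternative holds with {\rm (ii)} replaced by the following condition.

{\rm (ii$'$)} The network is a star, the ratios $W_{1j}(t)/W_{1j}(\infty)$ and $W_{j1}(t)/W_{j1}(\infty)$ are independent of $j$, and $W_{jk}(t)/W_{kj}(t)$ is independent of time, for distinct $j,k\geq2$.}
\medskip

For a single reaction, condition (ii) is empty and the theorem of Ref.~\cite{GK18} is recovered. In contrast, consider a network obeying Wegscheider's condition and containing a cycle or a chain of four species. It violates Eq.~(\ref{FT}) in {\it every} nonequilibrium steady state, for every geometry and every arrangement of the catalysts.

\subsection{The finite-time fluctuation theorem for the production of the species}

Instead of the reactive events, one may count the net numbers ${\bf N}=(N_1,\dots,N_M)$ of molecules produced by the catalyst, with $\sum_iN_i=0$. In the presence of cycles, ${\bf N}$ contains less information than ${\bf n}$ and can be symmetric when ${\bf n}$ is not. The relation to be considered is
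\be
\frac{P({\bf N},t)}{P(-{\bf N},t)}=\exp\Big[-\sum_i\mu_i(t)\,N_i\Big]
\label{FT-N}
\ee
with finite-time chemical potentials $\mu_i(t)$ in units of the thermal energy.

\medskip
\noindent{\bf Theorem 2.} {\it Let $M\geq3$ and let the catalyst be uniform. Suppose that
\be
D_i=D\qquad\mbox{and}\qquad\kappa_{ij}=\kappa\,w_j\qquad\mbox{for all}\quad i\neq j\, ,
\label{family}
\ee
with $\kappa>0$, $w_j>0$, and $\sum_jw_j=1$. Then Eq.~(\ref{FT-N}) holds at every time and for all reservoir concentrations, with
\be
\boxed{\mu_i(t)=\ln\left[\frac{\bar c_i}{w_i}+\frac{\bar c_{\rm tot}}{\kappa\,\Sigma_\ell}\,\frac{\Upsilon(t)}{t}\right]}\qquad\mbox{and}\qquad\Upsilon(t)=\int dV\,\phi_\ell\,(\phi_\ell-f)\, .
\label{mu}
\ee
Here $\bar c_{\rm tot}=\sum_i\bar c_i$, $\ell=D/\kappa$, and $f$ is the solution of
\be
\partial_tf=D\nabla^2f\, ,\quad\ell\,(\partial_\bot f)_{\rm cat}=(f)_{\rm cat}\, ,\quad(\partial_\bot f)_{\rm inert}=0\, ,\quad(f)_{\rm res}=0\, ,\quad(f)_{t=0}=\phi_\ell\, .
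\label{f}
\ee
For any network not of the form~(\ref{family}), the reservoir concentrations for which Eq.~(\ref{FT-N}) holds at every time form a set of measure zero.}
\medskip

In the networks~(\ref{family}), the $M-1$ currents are coupled and can be driven independently, arbitrarily far from equilibrium. Physically, the catalyst redraws the species of a molecule with the probabilities $w_j$, regardless of what it was before.

\subsection{The thermodynamic affinities at finite time}

If Eq.~(\ref{FT}) held with the thermodynamic affinities, the average of $\exp(-\bA_\infty\cdot{\bf n})$ would equal unity. For every network, uniform or not, we find instead
\be
\lim_{t\to\infty}\ln\left\langle{\rm e}^{-\bA_\infty\cdot{\bf n}}\right\rangle=\sum_i\int dV\,\frac{(c_i^{\rm st}-\bar c_i)^2}{\bar c_i}\, .
\label{chi2}
\ee
The right side is finite, in agreement with the asymptotic fluctuation theorem, but it vanishes only if the concentrations have no gradients.

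For a single reaction, a change of the affinity compensates for this defect. The chain ${\rm X}_1\rightleftharpoons{\rm X}_2\rightleftharpoons{\rm X}_3$ shows why this is no longer possible in a network. A molecule can be converted in three ways, up to reversal, while only two affinities can be adjusted. Thus Eq.~(\ref{FT}) holds if and only if
\be
\Delta(t)\equiv\ln\frac{W_{12}W_{23}W_{31}}{W_{21}W_{32}W_{13}}
\ee
vanishes. Take a slab with the catalyst at $x=0$ and the reservoir at $x=L$, with all diffusion coefficients equal to $D$ and all four rate constants equal to $\kappa$. With the Damk\"ohler number ${\rm Da}=\kappa L/D$, we obtain
\be
\Delta(t)=\left(\frac{L^2}{3Dt}\right)^2\frac{{\rm Da}\ c_2^{\rm st}(0)}{(1+{\rm Da})^2}\left(\frac1{\bar c_3}-\frac1{\bar c_1}\right)+O(t^{-3})\, .
\label{slab}
\ee
The leading term vanishes only for $\bar c_1=\bar c_3$, which is case (ii) of Theorem~1 with ${\rm X}_2$ at the center. The violation is already present at first order in the distance from equilibrium.

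\section{Proof of the theorems}
\label{Sec-proof}

The independence of the molecules first reduces the fluctuation theorem to a condition on the finite-time rates. These rates are then expressed in terms of a self-adjoint diffusion operator, which separates their linear growth from their exponential relaxation. As a result, the nonlinear condition on the rates splits into equalities between pairs of them. The initial slopes of the rates then determine the graph of the network. Together with the long-time behavior, they also determine the diffusion coefficients and rate constants.

\subsection{Space discretization}
\label{Sec-discrete}

\subsubsection{Independent molecules}

The domain is divided into cubic cells of side $\Delta r$ and volume $\Delta V$. A molecule ${\rm X}_i$ jumps to each neighboring cell, or across a reservoir face, at the rate $D_i/\Delta r^2$. It undergoes the reaction $\rho$ at the rate $\kappa_\rho\Delta S/\Delta V$ if its cell touches an area $\Delta S$ of the catalyst. New molecules enter through each reservoir face at the rate $\bar c_i\Delta V D_i/\Delta r^2$.

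As for every open linear network, the stationary distribution is a product of Poisson distributions \cite{HQ06,JH07}. The molecules present at time zero and those entering later therefore form a Poisson process, and each follows its own independent trajectory. When the points of a Poisson process are sorted by independent marks, the numbers in the different classes are independent Poisson variables \cite{K93}. Sorting by ${\bf m}$ gives Eq.~(\ref{Q}). The same argument applies to any Poissonian initial state.

The molecules become reflected Brownian particles in the continuum limit. They can reach every catalytic patch, as well as the reservoir, within any given time with positive probability. Hence $W_t({\bf m})>0$ for $t>0$ whenever ${\bf m}\neq0$ is the net count of a walk on the reaction graph.

\subsubsection{Equations for the weighted concentrations}

Give each molecule the weight ${\rm e}^{-\bl\cdot{\bf m}}$, where ${\bf m}$ counts its reactions up to the current time and $\lambda_{-\rho}=-\lambda_\rho$. Let $g^{(i)}$ be the mean weighted concentrations of the molecules with initial species $i$. They obey the kinetic equations for the mean concentrations, except that the gain term of the reaction $\rho$ is multiplied by ${\rm e}^{-\lambda_\rho}$. The limit $\Delta r\to0$ is taken term by term as in Ref.~\cite{GK18}. It gives Eqs.~(\ref{macro}) with $\sigma$ replaced by
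\be
\sigma^{\lambda}_b[g]=\sum_{\rho:\,a\to b}\left({\rm e}^{-\lambda_\rho}\kappa_\rho g_a-\kappa_{-\rho}g_b\right) ,
\ee
the initial and reservoir values being those of $c^{(i)}$. This linear problem has a solution for every complex $\bl$, so that the sums over ${\bf m}$ converge absolutely.

Let $F_{ij}$ be the mean of the sum, over the molecules with initial species $i$, of ${\rm e}^{-\bl\cdot{\bf m}}\delta_{jk}-\delta_{ij}$, where $k$ is the final species of the molecule. Each term is zero until the molecule reacts and changes only at reactive events. Therefore,
\be
\partial_tF_{ij}=\int_{\rm cat}dS\ \sigma_j^\lambda\big[g^{(i)}\big]\, ,\qquad (F_{ij})_{t=0}=0\, .
\label{dF}
\ee
By definition, we also have
\be
F_{ij}=t\sum_{{\bf m}:\,i\to j}W_t({\bf m})\,{\rm e}^{-\bl\cdot{\bf m}}\quad(i\neq j)\, ,\qquad\sum_{i,j}F_{ij}=-t\,Q_t(\bl)\, .
\label{F-W}
\ee
Setting $\bl=0$ gives Eq.~(\ref{Wij}).

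\subsubsection{The symmetry in terms of the rates}

Equation~(\ref{FT}) is equivalent to $Q_t(\bl)=Q_t(\bA_t-\bl)$ for all $\bl$. Comparing the coefficients of ${\rm e}^{-\bl\cdot{\bf m}}$ in Eq.~(\ref{Q}), it is thus equivalent to
\be
W_t({\bf m})={\rm e}^{\bA_t\cdot{\bf m}}\,W_t(-{\bf m})\qquad\mbox{for all}\quad{\bf m}\neq0\, .
\label{W-sym}
\ee
Sorting the molecules by their initial and final species shows in the same way that Eq.~(\ref{FT-N}) is equivalent to
\be
W_{ij}(t)/W_{ji}(t)={\rm e}^{\mu_i(t)-\mu_j(t)}\qquad\mbox{for all}\quad i\neq j\, .
\label{Wij-sym}
\ee
This is the cycle condition found in Ref.~\cite{GG20} for a model with constant rates. If the graph is a tree, ${\bf m}$ is determined by $i$ and $j$, and the conditions~(\ref{W-sym}) and~(\ref{Wij-sym}) coincide.

\subsection{The rates in the continuum limit}

\subsubsection{Self-adjoint formulation}

We use the familiar fact that the weighted dynamics is symmetric when the counting parameters are shifted by half the affinities \cite{K98,LS99}. Choose any positive constants $\pi_i$ and set
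\be
z_i=\frac{\bar c_i}{\pi_i}\, ,\quad u_i=\frac{c_i^{\rm st}}{\pi_i}\, ,\quad\Gamma_\rho=\kappa_\rho\pi_a\, ,\quad\alpha_\rho=\ln\frac{\Gamma_\rho}{\Gamma_{-\rho}}\, ,\quad\bl=\frac{\pmb{\alpha}}2-{\rm i}\bt
\ee
with $\bt$ real. Two choices will be useful. The first is $\pi=\bar c$, for which $\pmb{\alpha}=\bA_\infty$ and $z_i=1$. The second, available under Wegscheider's condition, makes $\pmb{\alpha}=0$.

For fields with $M$ components, we introduce the scalar product $(p,q)=\sum_i\pi_i\int dV\,p_i^*q_i$ and the Hermitian form
\be
E_\theta(p,q)=\sum_i\pi_iD_i\int dV\,\pmb{\nabla}p_i^*\cdot\pmb{\nabla}q_i+\sum_{\rho>0}\int_{\rm cat}dS\left(\sqrt{\Gamma_{-\rho}}\,p_b-{\rm e}^{{\rm i}\theta_\rho}\sqrt{\Gamma_\rho}\,p_a\right)^*\left(\sqrt{\Gamma_{-\rho}}\,q_b-{\rm e}^{{\rm i}\theta_\rho}\sqrt{\Gamma_\rho}\,q_a\right) .
\ee
A field is called {\it admissible} if it has a square-integrable gradient and vanishes on $S_{\rm res}$. By the Poincar\'e, trace, and Rellich theorems, the restriction of $E_\theta$ to admissible fields defines a self-adjoint operator $H_\theta$ with a discrete and strictly positive spectrum \cite{O05}.

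Let $e_j$ be the constant field with components $\delta_{kj}$, and write $g^{(i)}_k=\pi_kq_k$. After integration by parts, the equations for $g^{(i)}$ and Eq.~(\ref{dF}) become
\be
(p,\partial_tq)=-E_\theta(p,q)\quad\mbox{for all admissible }p\, ,\qquad\partial_tF_{ij}=-E_\theta(e_j,q)\, .
\ee
Let $h^j$ be the stationary solution with reservoir value $e_j$, so that $E_\theta(p,h^j)=0$ for admissible $p$. We define
\be
\chi^j=e_j-h^j\, ,\qquad\psi^i=z_ih^i-u_ie_i\, ,\qquad K_{ij}(\bt)=-E_\theta(h^j,h^i)=-E_\theta(e_j,h^i)\, .
\ee
The fields $\chi^j$ and $\psi^i$ are admissible. Hermiticity and complex conjugation give
\be
K_{ij}(\bt)=K_{ji}(\bt)^*=K_{ji}(-\bt)\, .
\label{K-sym}
\ee
The solution with initial value $u_ie_i$ and reservoir value $z_ie_i$ is $q=z_ih^i-{\rm e}^{-H_\theta t}\psi^i$. Since $E_\theta(e_j,p)=E_\theta(\chi^j,p)$ for admissible $p$, integration over time yields
\be
F_{ij}(\bt,t)=t\,z_iK_{ij}(\bt)+\Psi_{ij}(\bt,t)\, ,\qquad\Psi_{ij}(\bt,t)=\left(\chi^j,\big(1-{\rm e}^{-H_\theta t}\big)\psi^i\right) .
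\label{F}
\ee
For a single reaction, this reduces to the rates of Ref.~\cite{GK18}. As $t\to0$, the field $q$ tends to $u_ie_i$ in the norm defined by $E_\theta$, whence
\be
\partial_tF_{ij}(\bt,0^+)=\sum_{\rho:\,i\to j}{\rm e}^{-\alpha_\rho/2+{\rm i}\theta_\rho}\int_{\rm cat}dS\ \kappa_\rho\,c_i^{\rm st}\qquad(i\neq j)\, .
\label{slope}
\ee

For $i\neq j$, the function $F_{ij}(0,t)$ is a sum of positive terms. The molecules that enter and leave within the same unit interval of time already make it grow linearly, so that $K_{ij}(0)>0$. We may therefore define
\be
\nu_{ij}(t)\equiv\frac{F_{ij}(0,t)}{z_iK_{ij}(0)}=t+Y_{ij}(t)\, ,\qquad Y_{ij}(t)=\frac{\Psi_{ij}(0,t)}{z_iK_{ij}(0)}\, .
\label{nu}
\ee
By Eq.~(\ref{slope}), the initial slope $\nu_{ij}'(0)$ is positive if $i$ and $j$ are adjacent and zero otherwise. Under Wegscheider's condition, $\pmb{\alpha}\cdot{\bf m}$ depends only on $i$ and $j$, so that $\nu_{ij}=t\,W_{ij}(t)/W_{ij}(\infty)$ for every choice of $\pi$.

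\subsubsection{Comparison with a uniform initial state}

Take $\pi=\bar c$, and denote by a superscript $0$ the quantities obtained when the initial Poisson state has the concentrations $\bar c$ instead of $c^{\rm st}$. Then $u_i$ is replaced by $1$ and $\psi^i$ by $-\chi^i$, so that the matrix $F^0_{ij}$ given by Eq.~(\ref{F}) is Hermitian. The sum of its elements is real, which means that $Q^0_t(\bA_\infty/2-{\rm i}\bt)=Q^0_t(\bA_\infty/2+{\rm i}\bt)$. Comparing Fourier coefficients, we get
\be
W_t^0({\bf m})={\rm e}^{\bA_\infty\cdot{\bf m}}\,W_t^0(-{\bf m})\, .
\label{W0}
\ee
This is a transient fluctuation theorem of the type given in Refs.~\cite{BEI14,PE14}. If the reservoir is complex balanced, then $W_t=W_t^0$, which proves case (i) of Theorem~1.

In general, there are constants $0<u_-\leq1\leq u_+$ such that
\be
u_-\,\bar c_i\leq c_i^{\rm st}\leq u_+\,\bar c_i\, .
\label{c-bounds}
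\ee
The upper bound holds because $\sum_iD_ic_i^{\rm st}$ is harmonic and has no flux through the walls, so that it is constant. For the lower bound, choose $\ell_0>0$ such that $\ell_0\sum_j\kappa_{ij}\leq D_i$ everywhere, whence $\ell_0\,\partial_\bot c_i^{\rm st}\leq c_i^{\rm st}$ on $S_{\rm cat}$. Let $\omega$ be the harmonic function with $\partial_\bot\omega=-1$ on $S_{\rm cat}$, $\partial_\bot\omega=0$ on $S_{\rm inert}$, and $\omega=0$ on $S_{\rm res}$. It is bounded, since it solves an elliptic problem with bounded data \cite{T87}. The function $y=\bar c_i{\rm e}^{-\omega/\ell_0}$ is subharmonic and satisfies $\ell_0\,\partial_\bot y=y$ on $S_{\rm cat}$. The comparison principle gives $c_i^{\rm st}\geq y$, as required.

The rates depend linearly on the initial and reservoir concentrations, with non-negative coefficients. Equation~(\ref{c-bounds}) thus implies
\be
u_-\,W_t^0({\bf m})\leq W_t({\bf m})\leq u_+\,W_t^0({\bf m})\, .
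\label{W-bounds}
\ee

\subsubsection{The average of $\exp(-\bA_\infty\cdot{\bf n})$}

Set $\bl=\bA_\infty$, and write $\sum_ig_k^{(i)}=\bar c_k(1+v_k)$ and $\delta c=c^{\rm st}-\bar c$. The fields $v_k$ obey the diffusion equations with
\be
-D_a(\partial_\bot v_a)_{\rm cat}=\sum_{\rho:\,a\to b}\kappa_\rho(v_b-v_a)\, ,\qquad(\partial_\bot v_a)_{\rm inert}=0\, ,\qquad(v_a)_{\rm res}=0\, ,\qquad(v_a)_{t=0}=\frac{\delta c_a}{\bar c_a}\, .
\ee
This is the backward equation of one molecule absorbed at the reservoir. Its initial value is bounded and the molecule eventually leaves, so that $v\to0$ boundedly as $t\to\infty$. For any $c$, Eq.~(\ref{sigma}) gives $\sum_\rho\kappa_\rho c_a(v_b-v_a)=\sum_k\sigma_k[c]\,v_k$. Using this identity in Eq.~(\ref{dF}) and in Green's formula, we find
\bea
\frac{d}{dt}\ln\left\langle{\rm e}^{-\bA_\infty\cdot{\bf n}}\right\rangle&=&\sum_k\int_{\rm cat}dS\ \sigma_k[\bar c]\,v_k\, ,\\
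\frac{d}{dt}\sum_k\int dV\,\delta c_k\,v_k&=&\sum_k\int_{\rm cat}dS\left(\sigma_k[\delta c]-\sigma_k[c^{\rm st}]\right)v_k=-\sum_k\int_{\rm cat}dS\ \sigma_k[\bar c]\,v_k\, .
\eea
Adding these equations and integrating from $t=0$ to $t=\infty$ gives Eq.~(\ref{chi2}).

\subsubsection{Unique factorization}

Let ${\cal R}$ be the set of series $\sum_sa_s{\rm e}^{-\gamma_st}$ with $\sum_s|a_s|<\infty$ and distinct exponents $\gamma_s\geq0$, of which only finitely many lie below any given bound. This set is closed under sums and products. A product of nonzero elements is nonzero, because their leading terms multiply. Expanding in the eigenfunctions of $H_\theta$ and using the Cauchy--Schwarz inequality shows that $\Psi_{ij}$ and $Y_{ij}$ belong to ${\cal R}$. We need the following form of the classical uniqueness property of exponential series.

\medskip
\noindent{\bf Lemma.} {\it Let $Z_0,\dots,Z_d\in{\cal R}$. If $\sum_{r=0}^dt^rZ_r(t)$ vanishes at infinitely many times $t\geq t_0>0$, then every $Z_r$ is zero.}
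\medskip

Indeed, suppose that some $Z_r$ is nonzero, and let $\gamma$ be the smallest exponent occurring with a nonzero coefficient in any of them. Multiplied by ${\rm e}^{\gamma t}$, the sum equals a nonzero polynomial plus an exponentially small remainder. It therefore has no zero beyond some time $t_1$. Being analytic for ${\rm Re}\,t>0$, it has only finitely many zeros in $[t_0,t_1]$, which is a contradiction.

In any such identity, the explicit variable $t$ may consequently be treated as an indeterminate and replaced by an element of ${\cal R}$. Suppose in particular that $\prod_{r=1}^d(t+Z_r)=\prod_{r=1}^d(t+\tilde Z_r)$ at infinitely many times $t\geq t_0$. Replacing $t$ by $-Z_1$ gives $\prod_r(\tilde Z_r-Z_1)=0$, so that $Z_1$ equals one of the $\tilde Z_r$. Canceling this factor and repeating, we conclude that {\it the two products have the same factors, up to their order}.

\subsection{The reaction currents}

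\subsubsection{Sufficiency of conditions {\rm (ii)} and {\rm (ii$'$)}}

Under condition (ii), merge the species $j\geq2$ into a single species B. The merged process is the reaction ${\rm A}\rightleftharpoons{\rm B}$, whose two rates we denote $W_t^{(\pm)}$. The original process is recovered by giving a molecule the label $j$ with probability $p_j=\kappa_{1j}/\kappa_+=\bar c_j/\bar c_{\rm B}$, independently, whenever it enters as B or is converted into B. The same probabilities apply at time zero, since $c_j^{\rm st}=p_jc_{\rm B}^{\rm st}$. Hence $W_{1j}=p_jW_t^{(+)}$ and $W_{j1}=p_jW_t^{(-)}$. For $j\neq k$, the rate $W_{jk}$ is $p_jp_k$ times the rate of the molecules that start and end as B after having been A, so that $W_{jk}=W_{kj}$. Equation~(\ref{W-sym}) follows, with the affinity $\ln(W_t^{(+)}/W_t^{(-)})$ for every reaction.

Under condition (ii$'$), take $\pmb{\alpha}=0$, so that $tW_{ij}=z_iK_{ij}(0)\,\nu_{ij}$. Equation~(\ref{Wij-sym}) then holds with ${\rm e}^{\mu_1}=z_1\nu_{1j}/\nu_{j1}$ and ${\rm e}^{\mu_j}=z_j$ for $j\geq2$.

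In the rest of this subsection, we prove the converse. We assume that Eq.~(\ref{FT}) holds on an infinite set ${\cal T}$ of times $t\geq t_0$, and that the reservoir is not complex balanced.

\subsubsection{Reduction to potentials}

Take $\pi=\bar c$ and $t\in{\cal T}$. By Eqs.~(\ref{W-sym}), (\ref{W0}), and~(\ref{W-bounds}), we have $|(\bA_t-\bA_\infty)\cdot{\bf m}|\leq\ln(u_+/u_-)$ whenever $W_t({\bf m})>0$. Let ${\bf m}$ be an arbitrarily large multiple of the net count of a cycle. The bound shows that $\bA_t-\bA_\infty$ sums to zero around that cycle. There are thus numbers $\eta_i(t)$ such that ${\cal A}_{t,\rho}-{\cal A}_{\infty,\rho}=\eta_a-\eta_b$. Substituting Eq.~(\ref{W-sym}) into Eq.~(\ref{F-W}), we obtain
\be
F_{ij}(\bt,t)={\rm e}^{\eta_i-\eta_j}F_{ji}(-\bt,t)\, ,\qquad\mbox{and in particular}\qquad\nu_{ij}(t)={\rm e}^{\eta_i-\eta_j}\nu_{ji}(t)\, .
\label{eta}
\ee
For three distinct species, the $\eta_i$ can be eliminated to give $\nu_{ij}\nu_{jk}\nu_{ki}=\nu_{ji}\nu_{kj}\nu_{ik}$ on ${\cal T}$. By unique factorization,
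\be
(\nu_{ij},\nu_{jk},\nu_{ki})\quad\mbox{is a permutation of}\quad(\nu_{ji},\nu_{kj},\nu_{ik})\, ,
\label{perm}
\ee
where the $\nu$'s are now compared as functions of time.

\subsubsection{Classes of species}

Call two species {\it equivalent} if they are identical or if $\nu_{ij}=\nu_{ji}$ at all times. This relation is transitive by Eq.~(\ref{perm}).

There are at least two classes. Otherwise, Eq.~(\ref{eta}) would give $\bA_t=\bA_\infty$ on ${\cal T}$, and hence $Q_t(\bA_\infty/2-{\rm i}\bt)=Q_t(\bA_\infty/2+{\rm i}\bt)$ on ${\cal T}$. By Eq.~(\ref{F}) and the lemma, this equality would extend to all times. Then $\langle{\rm e}^{-\bA_\infty\cdot{\bf n}}\rangle=1$ at all times, and Eq.~(\ref{chi2}) would imply $c^{\rm st}=\bar c$, contrary to the assumption.

Next, we show that {\it any two inequivalent species are adjacent}. Let $i\neq j$ both be inequivalent to $k$. If $i$ and $j$ are equivalent, the factors $\nu_{ij}$ and $\nu_{ji}$ cancel in Eq.~(\ref{perm}). Since $\nu_{jk}\neq\nu_{kj}$, it follows that
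\be
\nu_{jk}=\nu_{ik}\, ,\qquad\nu_{ki}=\nu_{kj}\, .
\label{twins}
\ee
If $i$ and $j$ are inequivalent, no factor in Eq.~(\ref{perm}) is matched with its own reverse. The matching then permutes the three unordered pairs cyclically. Equal functions have equal initial slopes, and a slope is positive only for an adjacent pair. In both cases, therefore, the pairs $\{i,k\}$ and $\{j,k\}$ are either both adjacent or both nonadjacent.

Two disjoint inequivalent pairs $\{i,k\}$ and $\{j,l\}$ are linked through a third one, because $i$ is inequivalent to $j$ or to $l$. Thus either all inequivalent pairs are adjacent or none is. The second possibility is excluded because the network is connected.

\subsubsection{Exclusion of cycles}

Fix an inequivalent pair $i,j$ and a vector $\bt$. Equations~(\ref{K-sym}), (\ref{F}), and~(\ref{eta}) give, on ${\cal T}$,
\be
\left[t\,K_{ij}(\bt)+\Psi_{ij}(\bt,t)\right](t+Y_{ji})=\left[t\,K_{ij}(\bt)+\Psi_{ji}(-\bt,t)\right](t+Y_{ij})\, .
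\ee
By the lemma, we may replace the explicit $t$ by $-Y_{ij}$, which cancels the right side. Since $Y_{ji}\neq Y_{ij}$, we find $\Psi_{ij}=K_{ij}(\bt)\,Y_{ij}$, that is,
\be
F_{ij}(\bt,t)=K_{ij}(\bt)\,\nu_{ij}(t)
\label{separation}
\ee
for all $t$ and $\bt$. The pair is adjacent, so that $\nu_{ij}'(0)>0$. Differentiating Eq.~(\ref{separation}) at $t=0$ and using Eq.~(\ref{slope}) shows that $K_{ij}(\bt)$ is a trigonometric polynomial. By Eq.~(\ref{F-W}), only finitely many vectors ${\bf m}:i\to j$ then have $W_t({\bf m})>0$. If the graph had a cycle, a molecule could go around it any number of times on its way from $i$ to $j$, giving infinitely many such vectors. The graph is therefore a tree.

Since inequivalent species are adjacent, three classes would produce a triangle, and two classes with at least two species each would produce a square. Hence there are exactly two classes, and one of them consists of a single species ${\rm X}_1$, adjacent to all the others. The network is a star. Equation~(\ref{twins}) with $k=1$, together with the equivalence of the species $j\geq2$, gives condition (ii$'$). This proves Theorem~1 for nonuniform catalysts.

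\subsubsection{Stars on a uniform catalyst}

It remains to deduce (ii) from (ii$'$) when the rate constants are uniform. We take $\pmb{\alpha}=\bt=0$, and set $\Gamma_j=\pi_1\kappa_{1j}=\pi_j\kappa_{j1}$ and $\ell_j=D_j/\kappa_{j1}$ for $j\geq2$. A stationary field $q$ with reservoir values $y_j$ satisfies $\ell_j\partial_\bot q_j=q_j-q_1$ on $S_{\rm cat}$. Green's formula for the harmonic functions $\phi_{\ell_j}$ and $q_j-y_j(1-\phi_{\ell_j})$ gives
\be
\int_{\rm cat}dS\ q_j=y_j\,\Sigma_{\ell_j}+\int_{\rm cat}dS\ \phi_{\ell_j}\,q_1\, .
\label{Green}
\ee

First, $\nu_{1j}'(0)=\Gamma_j\int_{\rm cat}dS\,u_1/(z_1K_{1j})$ is independent of $j$, and so is $K_{1j}/\Gamma_j$. Applying Eq.~(\ref{Green}) to $q=h^1$, we have
\be
\frac{K_{1j}}{\Gamma_j}=\int_{\rm cat}dS\,(h^1_1-h^1_j)=\int_{\rm cat}dS\,(1-\phi_{\ell_j})\,h_1^1\, .
\ee
As $h_1^1>0$, the last expression is strictly increasing in $\ell_j$. All the $\ell_j$ therefore have a common value $\ell$.

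Second, applying Eq.~(\ref{Green}) to $q=u$, we get
\be
\nu_{j1}'(0)=\frac{\Gamma_j}{K_{1j}}\left(\Sigma_\ell+\frac1{z_j}\int_{\rm cat}dS\ \phi_\ell\,u_1\right) .
\ee
This slope is independent of $j$, so that all the $z_j$ with $j\geq2$ are equal.

Third, for two distinct indices $j,k\geq2$, let $y=e_j/\Gamma_j-e_k/\Gamma_k$. The field $(1-\phi_\ell)\,y$ is stationary, since $\ell_j=\ell_k=\ell$ and the two fluxes into ${\rm X}_1$ cancel. Hence $\chi^j/\Gamma_j-\chi^k/\Gamma_k=\phi_\ell\,y$. Moreover, $h^1_j$ and $h^1_k$ solve the same boundary-value problem, so that $\psi^1_j=\psi^1_k=z_1h_j^1>0$ in $V$. The equality $Y_{1j}(\infty)=Y_{1k}(\infty)$ thus reads
\be
0=(\phi_\ell\,y,\psi^1)=z_1\left(\frac1{\kappa_{j1}}-\frac1{\kappa_{k1}}\right)\int dV\,\phi_\ell\,h_j^1\, ,
\ee
whence $\kappa_{j1}=\kappa_{k1}$. It follows that $D_j=\ell\,\kappa_{j1}$ and $\kappa_{1j}/\bar c_j=\kappa_{j1}/(\pi_1z_j)$ are also independent of $j$. This is condition (ii), and Theorem~1 is proved. Q.E.D.

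\subsection{The production of the species}

The distribution of ${\bf N}$ is unchanged if the reactions joining the same two species are merged. We thus consider the network with the rate constants $\kappa_{ij}$.

\subsubsection{Necessity}

Suppose that Eq.~(\ref{Wij-sym}) holds at every time for some reservoir concentrations. As $t\to0$, we have $W_{ij}\to\kappa_{ij}\int_{\rm cat}dS\,c_i^{\rm st}$. Multiplying the ratios $W_{ij}/W_{ji}$ around a cycle gives Wegscheider's condition. We may then take $\pmb{\alpha}=\bt=0$, with $\Gamma_{ij}=\pi_i\kappa_{ij}$ symmetric and $\pi$ normalized so that the numbers $w_i=\pi_iD_i$ sum to unity. Since $tW_{ij}=z_iK_{ij}\nu_{ij}$, Eq.~(\ref{perm}) holds again. The initial slopes are
\be
\nu_{ij}'(0)=\frac{\Gamma_{ij}}{K_{ij}}\sum_k\frac{z_k}{z_i}\int_{\rm cat}dS\ h_i^k\, ,
\ee
where all the integrals are positive and, like $K_{ij}$, independent of $z$. If $i$ and $j$ are adjacent, $\nu_{ij}'(0)$ diverges as $z_i\to0$, while $\nu_{kl}'(0)$ remains bounded for $k\neq i$. The equations $\nu_{ij}'(0)=\nu_{kl}'(0)$ for such indices therefore define finitely many proper algebraic hypersurfaces in the space of reservoir concentrations. Their union has measure zero. We suppose that $z$ lies outside it and deduce Eq.~(\ref{family}).

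Let $i$ and $j$ be adjacent and let $k$ be any third species. In Eq.~(\ref{perm}), the function $\nu_{ij}$ cannot equal $\nu_{ji}$ or $\nu_{kj}$, because the slopes differ. Hence
\be
\nu_{ij}=\nu_{ik}\, .
\label{row}
\ee
In particular, $k$ is adjacent to $i$, so that all pairs are adjacent. Furthermore, $K_{ij}/\Gamma_{ij}$ is independent of $j$ and, by symmetry, of $i$. Let $C$ be its value.

The stationary boundary condition is $\partial_\bot q={\sf X}q$, where $({\sf X}y)_i=D_i^{-1}\sum_j\kappa_{ij}(y_i-y_j)$. The matrix ${\sf X}$ is symmetric and non-negative with respect to the weights $w_i$, and its kernel is spanned by ${\bf 1}=\sum_ie_i$. If ${\sf X}y=y/\ell$, the stationary field with reservoir value $y$ is $q=(1-\phi_\ell)\,y$. We can evaluate $E_0(e_i,q)$ either from this expression or from $q=\sum_jy_jh^j$ with $\sum_jh^j={\bf 1}$. This gives
\be
\Sigma_\ell\sum_{j\neq i}\Gamma_{ij}(y_i-y_j)=\sum_{j\neq i}K_{ij}(y_i-y_j)\, ,
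\label{K-Sigma}
\ee
so that $\Sigma_\ell=C$. Because $\Sigma_\ell$ is strictly increasing, all the nonzero eigenvalues of ${\sf X}$ coincide. Therefore $\ell\,{\sf X}y=y-{\bf 1}\sum_jw_jy_j$, that is, $\kappa_{ij}=D_iw_j/\ell$. With $\bar z=\sum_jw_jz_j$, it follows that
\be
K_{ij}=\frac{\Sigma_\ell}{\ell}\,w_iw_j\quad(i\neq j)\, ,\qquad\chi^j=\phi_\ell\,(e_j-w_j{\bf 1})\, ,\qquad\psi^i=\phi_\ell\,(z_iw_i{\bf 1}-\bar z\,e_i)\, .
\label{explicit}
\ee
Finally, the consequence $Y_{ij}(\infty)=Y_{ik}(\infty)$ of Eq.~(\ref{row}) becomes
\be
0=\left(\frac{\chi^j}{w_j}-\frac{\chi^k}{w_k},\,\psi^i\right)=z_iw_i\left(\frac1{D_j}-\frac1{D_k}\right)\int dV\,\phi_\ell^2\, .
\ee
Since $M\geq3$, all the diffusion coefficients are equal, and Eq.~(\ref{family}) holds with $\kappa=D/\ell$.

\subsubsection{Sufficiency}

Conversely, assume Eq.~(\ref{family}) and take $\pi_i=w_i/D$. The only nonzero eigenvalue of ${\sf X}$ is $1/\ell=\kappa/D$, so that Eqs.~(\ref{K-Sigma}) and~(\ref{explicit}) apply, with $\bar z=D\,\bar c_{\rm tot}$. Because the diffusion coefficients are equal, we have ${\rm e}^{-H_0t}\chi^j=f\,(e_j-w_j{\bf 1})$, where $f$ solves Eq.~(\ref{f}). Equation~(\ref{F}) then gives
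\be
W_{ij}(t)=w_iw_j\left[\kappa\,\Sigma_\ell\,\frac{\bar c_i}{w_i}+\bar c_{\rm tot}\,\frac{\Upsilon(t)}t\right] .
\ee
These rates satisfy Eq.~(\ref{Wij-sym}) with the chemical potentials~(\ref{mu}), and Theorem~2 is proved. Q.E.D.

\subsection{The chain of three species in a slab}

To derive Eq.~(\ref{slab}), take $\pi_i=1$ and work per unit area. The matrix ${\sf X}$ has the nonzero eigenvalues $s\kappa/D$ with $s=1$ and $s=3$, and the corresponding eigenvectors are $(1,0,-1)$ and $(1,-2,1)$. Let ${\sf P}_s$ be the orthogonal projectors onto them, and set $\Phi=\varphi_1{\sf P}_1+\varphi_3{\sf P}_3$ with $\varphi_s=s\,{\rm Da}/(1+s\,{\rm Da})$. The stationary fields are linear in $x$, so that
\be
\chi^j=\Big(1-\frac xL\Big)\Phi e_j\, ,\qquad\psi^i=\Big(1-\frac xL\Big)\bar c_i\,(\epsilon_ie_i-\Phi e_i)\, ,\qquad K_{ij}=-\frac DL\,\Phi_{ij}\, ,
\ee
where $\epsilon_i=1-c_i^{\rm st}(0)/\bar c_i$. Consequently,
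\be
Y_{ij}(\infty)=\frac{L^2}{3D}\,(r_{ij}-\epsilon_i)\, ,\qquad r_{ij}=\frac{(\Phi^2)_{ij}}{\Phi_{ij}}\, ,\qquad r_{12}=r_{23}=\varphi_3\, ,\qquad r_{13}=\frac{3\varphi_1^2-\varphi_3^2}{3\varphi_1-\varphi_3}\, .
\ee
Up to exponentially small terms, $\Delta(t)$ is the sum of $\ln\{[t+Y_{ij}(\infty)]/[t+Y_{ji}(\infty)]\}$ over $(i,j)=(1,2),(2,3),(3,1)$. The terms in $1/t$ cancel, leaving
\be
\Delta(t)=\left(\frac{L^2}{3Dt}\right)^2(\varphi_3-r_{13})(\epsilon_1-\epsilon_3)+O(t^{-3})\, .
\ee
Now $\varphi_3-r_{13}=1/(1+{\rm Da})$, and the boundary conditions give $c_i^{\rm st}(0)=[\bar c_i+{\rm Da}\,c_2^{\rm st}(0)]/(1+{\rm Da})$ for $i=1,3$. Substitution yields Eq.~(\ref{slab}).

\section{Conclusion and perspectives}
\label{conclusion}

We have determined how far the finite-time fluctuation theorem for diffusion-influenced surface reactions extends to linear networks. Linearity makes the molecules independent, and this is enough for the single current between any two complementary groups of species. It is not enough for coupled currents, so that the conjecture of Ref.~\cite{GK18} is false in general. On a uniform catalyst, the reaction currents obey the theorem only if the concentrations have no gradients or if the network is a single reaction whose product carries a passive label. For the production of the species, a multivariate theorem with independent driving forces holds in the networks~(\ref{family}), and its time dependence is given by one scalar diffusion problem.

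These results bear on the measurement of affinities from counting statistics. A nondegenerate Gaussian distribution always satisfies Eq.~(\ref{FT}) for some vector $\bA_t$. A Gaussian fit to data from a network will therefore return finite-time affinities even when the true distribution has no such symmetry. The violation is carried by the higher cumulants.

Some questions are left open. The factorization argument uses the discreteness of the spectrum, and it does not cover a catalyst in an unbounded medium. For stars on a patterned catalyst, condition (ii$'$) is exact but has not been reduced to conditions on the geometry. Finally, the exceptional reservoir concentrations in Theorem~2, which include those of case (ii), have not been listed in full for networks with cycles.

\end{document}
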